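\documentclass[twoside]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{question}[theorem]{Question}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\Hy}{\mathbb{H}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\calA}{\mathcal{A}}
\newcommand{\calB}{\mathcal{B}}
\newcommand{\calS}{\mathcal{S}}
\newcommand{\calW}{\mathcal{W}}
\newcommand{\calX}{\mathcal{X}}
\newcommand{\frakh}{\mathfrak{h}}
\newcommand{\frakk}{\mathfrak{k}}
\newcommand{\lam}{\lambda}
\DeclareMathOperator{\CAT}{CAT}

\title[Geodesic cubulations have exponential dimension]{Geodesic cubulations of hyperbolic space have exponential dimension}
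\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We prove that a locally finite family of hyperplanes that cuts $\Hy^n$ into bounded pieces contains $(2/\sqrt3-o(1))^n$ pairwise intersecting hyperplanes, and that the base $2/\sqrt3$ is optimal.

The lower bound comes from a covering theorem for Euclidean cubes, and it persists for walls that are only nearly round. It follows that a cubulation of a closed hyperbolic $n$-manifold by totally geodesic hypersurfaces, or by hypersurfaces with principal curvatures at most $1/14$ in absolute value, has dimension at least exponential in $n$. In particular, for large $n$ no closed hyperbolic $n$-manifold has a non-positively curved cubing with hyperplanes of this kind.
\end{abstract}

\maketitle

\section{Introduction}

The integer translates of the coordinate hyperplanes cut $\R^n$ into bounded pieces, and no more than $n$ of them intersect pairwise. For $n\leq 4$, the mirrors of a cocompact right-angled reflection group do the same in the hyperbolic space $\Hy^n$. There are no such groups when $n\geq5$ \cite{vinberg,PV}, and the obstruction even applies to word-hyperbolic right-angled Coxeter groups whose nerve is a sphere \cite{JS}.

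Once right angles are given up, there are periodic examples in every dimension. Bergeron, Haglund and Wise \cite{BHW} showed that a closed arithmetic hyperbolic manifold of simplest type has enough totally geodesic hypersurfaces to cut it into polytopes. Sageev's construction \cite{sageev} turns these hypersurfaces into a proper and cocompact action of the fundamental group on a $\CAT(0)$ cube complex, that is, into a \emph{cubulation}. Closed hyperbolic 3-manifolds are cubulated in the same way \cite{BW}, using the nearly geodesic surfaces of Kahn and Markovic \cite{KM}. See \cite{HJ} for nearly geodesic hypersurfaces in higher dimensions.

The dimension of the resulting complex is the largest number of pairwise crossing walls, and these constructions give little control on it. The best possible outcome is a \emph{cubing} of the manifold, meaning a homeomorphism with a non-positively curved cube complex. In dimension three, the study of cubings goes back to Aitchison and Rubinstein \cite{AR}.

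\begin{question}\label{q.general}
How small can the dimension of a cubulation of a closed hyperbolic $n$-manifold be? For large $n$, does any such manifold have a cubing?
\end{question}

Li \cite{li} found hyperbolic 3-manifolds without cubings, and there are groups whose cubical dimension is much larger than their geometric dimension \cite{jankiewicz,KO}. These results concern particular groups and do not pass to subgroups of finite index. As far as we know, the only lower bound available for all closed hyperbolic $n$-manifolds is the cohomological dimension $n$, even when the walls are totally geodesic.

In this paper we show that the dimension is at least exponential whenever the walls are totally geodesic or nearly so. We do not answer Question~\ref{q.general} for walls of arbitrary shape.

\subsection{Tessellations by hyperplanes}

The totally geodesic case does not involve a group at all. By a \emph{tessellation} of $\Hy^n$ we mean a locally finite family of totally geodesic hyperplanes such that every component of the complement of their union is bounded. Let $c(n)$ be the least $k$ for which some tessellation of $\Hy^n$ contains no $k+1$ pairwise intersecting hyperplanes. Our first result determines the exponential growth rate of this number.

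\begin{theorem}\label{thm.tessellation}
For all $n$ large enough,
\[
e^{-5\sqrt n}\left(\frac2{\sqrt3}\right)^{n}\leq c(n)\leq 3n^4\left(\frac2{\sqrt3}\right)^{n}.
\]
In particular, $c(n)^{1/n}$ converges to $2/\sqrt3$.
\end{theorem}

No assumption is made on the angles between the hyperplanes. The mirrors of a cocompact right-angled reflection group would give $c(n)\leq n$, so the absence of such groups in large dimensions is a special case.

\subsection{Cubulations with nearly round hyperplanes}

Suppose that the $\CAT(0)$ cube complex $\calX$ is quasi-isometric to $\Hy^n$. A hyperplane of $\calX$ then has two open sides in $\partial\Hy^n$, and we call it \emph{essential} if both are non-empty. An essential hyperplane is \emph{$\lam$-round} if, whenever a point of one side is sent to infinity by a M\"obius map, the other side lies between two concentric Euclidean balls whose radii have ratio $\lam$. See Section~\ref{sec.prelim} for the precise definitions. Totally geodesic walls are $1$-round.

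\begin{theorem}\label{thm.complex}
There exists $n_0$ such that the following holds for all $n\geq n_0$ and $\lam\geq1$. Let $\calX$ be a $\CAT(0)$ cube complex of bounded vertex degree, with a quasi-isometry from its $1$-skeleton to $\Hy^n$ for which every essential hyperplane is $\lam$-round. Then
\[
\dim\calX\geq e^{-5\sqrt n}\left(\frac2{\sqrt3\,\lam}\right)^{n}.
\]
\end{theorem}

This bound is exponential for each $\lam<2/\sqrt3$, so the deviation from roundness that we allow does not shrink with the dimension. A complete hypersurface with principal curvatures in $[-\kappa,\kappa]$, where $\kappa<1$, gives $\lam=(1+\kappa)/(1-\kappa)$.

\begin{corollary}\label{cor.manifold}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq n_0$, and let $\pi_1(M)$ act properly and cocompactly on a $\CAT(0)$ cube complex $\calX$. Suppose that the limit set of each essential hyperplane is the limit set of a connected complete hypersurface of $\Hy^n$ with principal curvatures in $[-\kappa,\kappa]$, where $0\leq\kappa<1$. Then
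\[
\dim\calX\geq e^{-5\sqrt n}\left(\frac2{\sqrt3}\cdot\frac{1-\kappa}{1+\kappa}\right)^{n}.
\]
The base is greater than $1$ if $\kappa\leq1/14$, and greater than $1.1$ if $\kappa\leq1/50$.
\end{corollary}

The bound does not depend on $M$, so it holds for all finite covers as well. With $\kappa=0$ it applies to the cubulations of \cite{BHW}, however the hypersurfaces are chosen.

\subsection{Embedded hypersurfaces}

One can also ask how many \emph{embedded} hypersurfaces are needed to cut a manifold into polytopes. Here there is a stronger bound, in terms of the maximal density $\Delta_d$ of a packing of $\R^d$ by congruent balls. Kabatiansky and Levenshtein \cite{KL} proved that $\Delta_d\leq2^{-(0.599-o(1))d}$.

\begin{theorem}\label{thm.colors}
Let $M$ be a closed hyperbolic manifold of dimension $n\geq n_0$. Let $N_1,\dots,N_k$ be closed, embedded, totally geodesic hypersurfaces of $M$, possibly disconnected, whose lifts form a tessellation of $\Hy^n$. Then
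\[
k\geq\frac1{60\,n^2\,\Delta_{n-1}}\geq2^{(0.599-o(1))n}.
\]
\end{theorem}

Each $N_i$ is dual to an action of $\pi_1(M)$ on a tree. Theorem~\ref{thm.colors} should therefore be compared with the theorem of Buyalo and Schroeder \cite{BS} that $\Hy^n$ embeds quasi-isometrically into a product of only $n$ trees.

\subsection{Strategy}

The walls of a cubulation enclose arbitrarily small neighborhoods of every point at infinity. In this way they provide a cover of a Euclidean cube of dimension $d=n-1$ by small sets. Lebesgue's covering theorem finds $d+1$ of these sets with a common point. We show that if the sets are nearly round, then exponentially many of them intersect pairwise.

There are two steps. First we find a cube in which sets of almost the same size cover a polynomial fraction of the volume. This is a nested cube construction, similar in spirit to the lower bounds for the dimension of the residual set of a packing \cite{larman,MN}. Then we apply the Caro--Wei form of Tur\'an's theorem to the centers that lie in a random ball. The multiplicity of the cover is not controlled, and we deal with this by a symmetry argument. The upper bound combines a random covering, as in the work of Rogers \cite{rogers}, with the container algorithm of Kleitman and Winston \cite{KW} and the Riesz rearrangement inequality.

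The constant $2/\sqrt3$ also appears in the work of Arman, Bondarenko and Prymak \cite{ABP}. They use random points to construct sets of diameter one that cannot be covered by $(2/\sqrt3-o(1))^d$ balls of diameter one. In our setting the points are given, and a large subset of small diameter has to be found among them.

\subsection*{Organization}
Section~\ref{sec.prelim} describes tessellations, cube complexes and hypersurfaces in terms of walls at infinity. The covering theorem is Theorem~\ref{thm.cover}, which we prove in Section~\ref{sec.cover}. All the lower bounds are deduced from it in Section~\ref{sec.lower}. In Section~\ref{sec.upper} we construct the tessellations that complete the proof of Theorem~\ref{thm.tessellation}, and Section~\ref{sec.questions} collects some questions.

\section{Preliminaries}\label{sec.prelim}

Throughout the paper $d=n-1\geq2$. We write $B(p,r)$ for an open ball in $\R^d$, $|E|$ for Lebesgue measure, and $v_d=|B(0,1)|$. A \emph{chart} is an identification of $\Hy^n$ with the upper half-space model, and hence of $\partial\Hy^n$ with $\R^d\cup\{\infty\}$. The limit set of a subset $Y$ of a Gromov hyperbolic space is denoted by $\Lambda(Y)$. For background on such spaces, see \cite{BH}.

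\subsection{Walls at infinity}

\begin{definition}\label{def.wall}
A \emph{wall} is an unordered pair $\{A,A^\ast\}$ of disjoint non-empty open subsets of $\partial\Hy^n$, called its \emph{sides}.
\begin{enumerate}
\item Two walls are \emph{nested} if they can be written as $\{A,A^\ast\}$ and $\{B,B^\ast\}$ with $A\subset B$ and $B^\ast\subset A^\ast$. Otherwise they \emph{cross}.
\item A wall is \emph{$\lam$-round} if, for either labeling $\{A,A^\ast\}$ of its sides and every chart with $\infty\in A^\ast$, there are $p\in\R^d$ and $\rho>0$ such that
\[B(p,\rho/\lam)\subset A\subset B(p,\rho).\]
\item A set $\calW$ of walls is \emph{filling} if for every $\xi\in\partial\Hy^n$ and every neighborhood $V$ of $\xi$ there exists $\{A,A^\ast\}\in\calW$ with $\xi\in A$ and $\partial\Hy^n\setminus V\subset A^\ast$.
\end{enumerate}
\end{definition}

A totally geodesic hyperplane determines a $1$-round wall, and disjoint hyperplanes determine nested walls. Hence two hyperplanes whose walls cross must intersect.

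\begin{lemma}\label{lem.tessellation}
The walls of a tessellation form a filling set.
\end{lemma}

\begin{proof}
Choose a point $o$ that lies on none of the hyperplanes, and consider the ray from $o$ to $\xi$. It meets each hyperplane at most once, and transversally. Since the complementary regions are bounded, it meets infinitely many hyperplanes. By local finiteness, their distances to $o$ are unbounded. The sides that face away from $o$ are then open caps containing $\xi$, with arbitrarily small visual diameter.
\end{proof}

\subsection{CAT(0) cube complexes}

We use the following standard facts, for which we refer to \cite{sageev}. Each hyperplane $\hat\frakh$ of a $\CAT(0)$ cube complex $\calX$ splits the vertices into two half-spaces $\frakh$ and $\frakh^\ast$. A geodesic in the $1$-skeleton crosses each hyperplane at most once, so half-spaces are convex. Disjoint hyperplanes bound nested half-spaces, and $k$ pairwise intersecting hyperplanes pass through a common cube, so that $k\leq\dim\calX$.

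Suppose that $\calX$ has bounded vertex degree and that its $1$-skeleton is quasi-isometric to $\Hy^n$. We use the quasi-isometry to identify its Gromov boundary with $\partial\Hy^n$. The \emph{sides} of $\hat\frakh$ are the open sets
\[
\Omega(\frakh)=\partial\Hy^n\setminus\Lambda(\frakh^\ast)\quad\text{and}\quad\Omega(\frakh^\ast)=\partial\Hy^n\setminus\Lambda(\frakh).
\]
They are disjoint, so they form a wall when $\hat\frakh$ is essential. The complement of their union is $\Lambda(\frakh)\cap\Lambda(\frakh^\ast)$. This set equals $\Lambda(\hat\frakh)$, because every geodesic from $\frakh$ to $\frakh^\ast$ crosses $\hat\frakh$.

\begin{lemma}\label{lem.complex}
The walls of the essential hyperplanes of $\calX$ form a filling set, and at most $\dim\calX$ of them cross pairwise.
\end{lemma}

\begin{proof}
If $\frakh\subset\frakk$, then $\Omega(\frakh)\subset\Omega(\frakk)$ and $\Omega(\frakk^\ast)\subset\Omega(\frakh^\ast)$. Hence crossing walls come from distinct intersecting hyperplanes, which proves the second assertion.

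For the first one, let $\gamma$ be a geodesic ray in the $1$-skeleton from a vertex $o$ to $\xi$. Let $\hat\frakh_1,\hat\frakh_2,\dots$ be the hyperplanes that it crosses, labeled so that $o\in\frakh_j^\ast$. By local finiteness, the distance from $o$ to $\frakh_j$ tends to infinity. Since $\frakh_j$ is convex, the visual diameter of $\Lambda(\frakh_j)$ tends to zero. This set contains $\xi$, so for any neighborhood $V$ of $\xi$ we have $\partial\Hy^n\setminus V\subset\Omega(\frakh_j^\ast)$ when $j$ is large.

It remains to check that $\xi\in\Omega(\frakh_j)$ for all but finitely many $j$. If $\xi\in\Lambda(\frakh_j^\ast)$, then by convexity and hyperbolicity $\gamma$ stays within a uniform distance $K$ of $\frakh_j^\ast$. As $\gamma$ eventually lies in $\frakh_j$, it eventually stays within distance $K$ of $\hat\frakh_j$. Therefore any finite set of such hyperplanes meets a single ball of radius $K$. Their number is bounded, since $\calX$ has bounded degree.
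\end{proof}

\subsection{Hypersurfaces with small principal curvatures}

Let $\Sigma$ be a connected complete immersed hypersurface in $\Hy^n$, with principal curvatures $\kappa_i\in[-\kappa,\kappa]$ for some $\kappa<1$. It is well known that $\Sigma$ is properly embedded and that its normal exponential map $\Sigma\times\R\to\Hy^n$ is a diffeomorphism; see \cite{epstein} and \cite[Sec.~4]{ES}. If $s$ denotes the signed distance to $\Sigma$, then the level set $\{s=t\}$ has principal curvatures $\tanh(t+\operatorname{artanh}\kappa_i)$, for the appropriate sign convention.

\begin{lemma}\label{lem.curvature}
If $\{A,A^\ast\}$ is a wall with $A\cup A^\ast=\partial\Hy^n\setminus\Lambda(\Sigma)$, then it is $\lam$-round for $\lam=(1+\kappa)/(1-\kappa)$.
\end{lemma}

\begin{proof}
Let $A^+$ and $A^-$ be the complements in $\partial\Hy^n$ of $\Lambda(\{s\leq0\})$ and $\Lambda(\{s\geq0\})$, respectively. These are disjoint open sets whose union is $\partial\Hy^n\setminus\Lambda(\Sigma)$. Set $t_0=\operatorname{artanh}\kappa$, so that $e^{2t_0}=\lam$.

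The closed connected sets $\{s\leq t_0\}$ and $\{s\geq-t_0\}$ are locally convex, and hence convex. Let $\gamma$ be a geodesic normal to $\Sigma$, parametrized by $s$. The hyperplanes orthogonal to $\gamma$ at $\gamma(\pm t_0)$ support these two convex sets. Thus the open caps that they cut off around $\gamma(\pm\infty)$ are contained in $A^\pm$.

Take a chart with $\infty\in A^-$. Then $\{s\geq0\}$ is bounded for the Euclidean metric, so it has a highest point $(p,h)$. This point lies on $\Sigma$, and the normal geodesic through it is vertical. By the previous paragraph, $A^+$ contains $B(p,e^{-t_0}h)$ and $A^-$ contains the exterior of the closure of $B(p,e^{t_0}h)$. As $A^+$ is open, we get
\[B(p,e^{-t_0}h)\subset A^+\subset B(p,e^{t_0}h).\]
The same holds with the signs reversed, so $\{A^+,A^-\}$ is $\lam$-round.

The argument also shows that $A^\pm$ is exactly the set of endpoints $\gamma(\pm\infty)$ of normal geodesics. Hence $A^\pm$ is a continuous image of $\Sigma$ and is connected. It follows that $\{A,A^\ast\}=\{A^+,A^-\}$.
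\end{proof}

\section{Coverings by round sets}\label{sec.cover}

This section is purely Euclidean, and its main result is the following.

\begin{theorem}\label{thm.cover}
There exists $d_0$ such that the following holds for all $d\geq d_0$ and $\lam\geq1$. Let $\calA$ be a finite family of subsets of $\R^d$ that covers $[0,1]^d$. Suppose that each $A\in\calA$ satisfies
\[B(p_A,\rho_A/\lam)\subset A\subset B(p_A,\rho_A)\]
for some $p_A\in\R^d$ and $0<\rho_A\leq d^{-2}$.
\begin{enumerate}
\item There is a subfamily of pairwise intersecting sets of cardinality at least
\[\frac{e^{-4\sqrt d}}{960\,d^2}\left(\frac2{\sqrt3\,\lam}\right)^d.\]
\item If $\calA$ is the union of $k$ subfamilies, each consisting of pairwise disjoint sets, then $k\geq\lam^{-d}/(60\,d^2\Delta_d)$.
\end{enumerate}
\end{theorem}

The core of the proof is the case of balls of equal radii, where it is enough to know the volume of the union.

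\begin{proposition}\label{prop.equal}
Let $d\geq64$, let $P\subset\R^d$ be finite, and set $U=\bigcup_{p\in P}B(p,1)$. Let $W$ be a cube containing $B(p,2)$ for all $p\in P$. Then $P$ has a subset of diameter less than $2$ and cardinality at least
\[\frac{e^{-4\sqrt d}}{16}\left(\frac2{\sqrt3}\right)^d\frac{|U|}{|W|}.\]
\end{proposition}

\subsection{Reduction to a single scale}

For a ball $B=B(p,\rho)$ we write $B^+=B(p,(1+1/d)\rho)$.

\begin{lemma}\label{lem.scale}
Let $d$ be large, and let $\calB$ be a finite family of open balls of radii at most $d^{-2}$ that covers $[0,1]^d$. Then there are a cube $Q$ of side $s$ and a number $0<r\leq s/d^2$ such that the balls $B^+$, for $B\in\calB$ of radius in $(r/(1+1/d),r]$, cover a subset of $Q$ of measure at least $|Q|/(4d^2)$.
\end{lemma}

\begin{proof}
Suppose that there are no such $Q$ and $r$, and set $K=d^2$. We say that a closed cube $Q$ of side $s$ is \emph{good} if:
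\begin{itemize}
\item[i)] $Q$ meets no ball of $\calB$ of radius greater than $Ks$; and
\item[ii)] the balls $B^+$, for $B\in\calB$ of radius in $(s/K,Ks]$, cover at most half of $Q$.
\end{itemize}
The cube $[0,1]^d$ is good, since all the radii are at most $1/K$. Let $Q$ be a good cube of side $s$, and subdivide it into cubes of side $s/K^2$. We claim that one of them is good.

Suppose that a subcube fails i). Then it meets a ball $B\in\calB$ of radius $\rho>s/K$, and $\rho\leq Ks$ because $Q$ is good. The subcube has diameter $\sqrt d\,s/K^2<\rho/d$, so it is contained in $B^+$. By condition ii) for $Q$, at most half of the subcubes fail i).

Condition ii) for a subcube concerns the radii in $(s/K^3,s/K]$. This interval is covered by $\lceil 4\log d/\log(1+1/d)\rceil\leq d^2$ intervals of the form $(r/(1+1/d),r]$ with $r\leq s/K$. By our assumption, the corresponding balls $B^+$ cover less than a quarter of $Q$. Hence fewer than half of the subcubes fail ii), and the claim follows.

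We obtain a nested sequence of good cubes with sides tending to zero. By i), their common point lies in no ball of $\calB$, which is a contradiction.
\end{proof}

We also need the following classical estimate.

\begin{lemma}\label{lem.dilate}
If $P\subset\R^d$ is finite, $r>0$ and $t\geq1$, then
\[\Big|\bigcup_{p\in P}B(p,tr)\Big|\leq t^d\,\Big|\bigcup_{p\in P}B(p,r)\Big|.\]
\end{lemma}

\begin{proof}
Let $V_p$ be the Voronoi cell of $p$. The two unions have measures $\sum_p|V_p\cap B(p,tr)|$ and $\sum_p|V_p\cap B(p,r)|$. As $V_p$ is convex, the homothety with center $p$ and ratio $1/t$ maps $V_p\cap B(p,tr)$ into $V_p\cap B(p,r)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.cover} assuming Proposition~\ref{prop.equal}]
Apply Lemma~\ref{lem.scale} to the balls $B(p_A,\rho_A)$, and let $Q$, $s$ and $r$ be as in its conclusion. Let $\calA'$ consist of those $A\in\calA$ for which $\rho_A\in(r/(1+1/d),r]$ and $B(p_A,\rho_A)^+$ meets $Q$. We set
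\[
P=\{p_A\colon A\in\calA'\},\qquad r_0=\frac r{\lam(1+1/d)},\qquad U=\bigcup_{p\in P}B(p,r_0).
\]
For $A\in\calA'$ we have
\[
B(p_A,r_0)\subset A\quad\text{and}\quad B(p_A,\rho_A)^+\subset B\big(p_A,\lam(1+1/d)^2r_0\big).
\]
Lemma~\ref{lem.dilate} then gives $|U|\geq e^{-2}\lam^{-d}|Q|/(4d^2)$.

Every point of $P$ is within distance $2r$ of $Q$. Hence the cube $W$ of side $s+8r$ concentric with $Q$ contains all the balls $B(p,2r_0)$. For large $d$ we have $|W|\leq(1+8/d^2)^d|Q|\leq2|Q|$, and since $8e^2<60$ we obtain
\begin{equation}\label{eq.density}
\frac{|U|}{|W|}\geq\frac{\lam^{-d}}{60\,d^2}.
\end{equation}

Two members of $\calA'$ intersect if their centers are at distance less than $2r_0$. Thus Item (1) follows from \eqref{eq.density} and Proposition~\ref{prop.equal}, applied after rescaling by $1/r_0$.

For Item (2), consider a subfamily of $\calA'$ whose members are pairwise disjoint. The corresponding balls $B(p_A,r_0)$ are disjoint and lie in $W$. Since translates of $W$ tile $\R^d$, these balls have total measure at most $\Delta_d|W|$. Therefore $|U|\leq k\Delta_d|W|$, and we conclude by \eqref{eq.density}.
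\end{proof}

\subsection{Balls of equal radii}

We use the Caro--Wei inequality: a finite graph has an independent set of cardinality at least $\sum_v1/(1+\deg v)$, where the sum is over all the vertices \cite{AS}.

\begin{proof}[Proof of Proposition~\ref{prop.equal}]
Let $\omega$ be the largest cardinality of a subset of $P$ of diameter less than $2$. For $z\in\R^d$ let $m(z)=\#(P\cap B(z,1))$, so that $U=\{m\geq1\}$, and define
\[
I=\sum_{p\in P}\int_{B(p,\sqrt3)}\frac{dz}{1+m(z)}.
\]
The proposition follows from the two inequalities
\begin{equation}\label{eq.two}
\omega\,|W|\geq(2/3)^d\,I\qquad\text{and}\qquad I\geq\frac{1}{16}\,3^{d/2}e^{-4\sqrt d}\,|U|.
\end{equation}

\smallskip
\emph{The first inequality.} For $y\in W$, consider the graph with vertex set $P_y=P\cap B(y,2/\sqrt3)$ in which $p$ and $q$ are adjacent if $|p-q|\geq2$. Its independent sets have at most $\omega$ elements. Given $p\in P_y$, set
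\[z=z(p,y)=p+\tfrac32(y-p),\]
so that $y=\frac13p+\frac23z$. Every $q\in P_y$ satisfies
\[
\tfrac13|q-p|^2+\tfrac23|q-z|^2=|q-y|^2+\tfrac12|p-y|^2<\tfrac43+\tfrac23=2.
\]
If $q$ is adjacent to $p$, this forces $|q-z|<1$. Hence $p$ has degree at most $m(z)$, and the Caro--Wei inequality gives
\[
\omega\geq\sum_{p\in P_y}\frac1{1+m(z(p,y))}.
\]
We integrate this over $y\in W$. For fixed $p$, the map $y\mapsto z(p,y)$ sends $B(p,2/\sqrt3)\subset W$ onto $B(p,\sqrt3)$ and has Jacobian $(3/2)^d$. This proves the first inequality in \eqref{eq.two}.

\smallskip
\emph{The second inequality.} Set $\tau=4/\sqrt d\leq1/2$ and $\sigma=\sqrt{2-2\tau}$. Let $\nu$ be the measure $dx\,dz/(v_d\sigma^d)$ on the set of pairs $(x,z)\in\R^d\times\R^d$ with $|x-z|<\sigma$. It is symmetric in $x$ and $z$, and both of its marginals are Lebesgue measure. We say that $p\in P$ is \emph{admissible} for such a pair if
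\[
|x-p|<1\quad\text{and}\quad|\langle z-x,x-p\rangle|\leq\tau,
\]
and we let $a(x,z)$ be the number of admissible points. We will bound
\[
J=\int\frac{a(x,z)}{1+m(z)}\,d\nu(x,z)
\]
from both sides.

Fix $x\in U$ and let $z$ be uniformly distributed in $B(x,\sigma)$. For each $p\in P\cap B(x,1)$, the expectation of $\langle z-x,x-p\rangle^2$ is at most $\sigma^2/(d+2)\leq\tau^2/8$. Hence $p$ fails to be admissible with probability at most $1/8$. By Markov's inequality, $a(x,z)\geq m(x)/2$ with probability at least $3/4$. That is,
\[
\nu\{(x,z)\colon x\in U,\ a(x,z)\geq m(x)/2\}\geq\tfrac34|U|.
\]
On the other hand, the set $\{(x,z)\colon x\in U,\ m(z)>m(x)\}$ is contained in $U\times U$, and it is disjoint from its image under the exchange of $x$ and $z$. Its measure is therefore at most $\nu(U\times U)/2\leq|U|/2$. It follows that, on a set of measure at least $|U|/4$, we have
\[
m(x)\geq1,\qquad a(x,z)\geq m(x)/2\qquad\text{and}\qquad m(z)\leq m(x).
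\]
The integrand of $J$ is at least $1/4$ on this set, and so
\begin{equation}\label{eq.Jlower}
J\geq|U|/16.
\end{equation}

Now fix $p$ and $z$, and suppose that $p$ is admissible for $(x,z)$. Then
\[
|z-p|^2<\sigma^2+1+2\tau=3
\]
and
\[
\Big|x-\frac{2p+z}3\Big|^2=\frac{|2(x-p)-(z-x)|^2}9<\frac{4+\sigma^2+4\tau}9=\frac{6+2\tau}9.
\]
Thus $z\in B(p,\sqrt3)$, and the measure of the set of such $x$, divided by $v_d\sigma^d$, is at most
\[
\left(\frac{6+2\tau}{9\sigma^2}\right)^{d/2}=3^{-d/2}\left(\frac{1+\tau/3}{1-\tau}\right)^{d/2}\leq3^{-d/2}e^{\tau d}.
\]
Here we used that $(1+\tau/3)/(1-\tau)\leq e^{2\tau}$ for $0\leq\tau\leq1/2$. Integrating over $z$ and summing over $p$, we get $J\leq3^{-d/2}e^{4\sqrt d}I$. Together with \eqref{eq.Jlower}, this proves the second inequality in \eqref{eq.two}.
\end{proof}

\section{The lower bounds}\label{sec.lower}

All the lower bounds stated in the introduction are instances of the next result.

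\begin{theorem}\label{thm.walls}
There exists $n_0$ such that the following holds for all $n\geq n_0$ and $\lam\geq1$. Let $\calW$ be a filling set of $\lam$-round walls in $\partial\Hy^n$.
\begin{enumerate}
\item $\calW$ contains at least $e^{-5\sqrt n}\big(2/(\sqrt3\,\lam)\big)^n$ pairwise crossing walls.
\item If $\calW$ is the union of $k$ subsets, none of which contains two crossing walls, then $k\geq\lam^{-n}/(60\,n^2\Delta_{n-1})$.
\end{enumerate}
\end{theorem}

\begin{proof}
Fix a chart and set $\delta=1/(\lam d^2)$. Since $\calW$ is filling, for each $\xi\in[0,1]^d$ there is a wall $\{A,A^\ast\}\in\calW$ with $\xi\in A\subset B(\xi,\delta)$ and $\infty\in A^\ast$. By roundness, $B(p_A,\rho_A/\lam)\subset A\subset B(p_A,\rho_A)$ for some $p_A$ and $\rho_A$. The inner ball lies in $B(\xi,\delta)$, so $\rho_A\leq\lam\delta=d^{-2}$.

These sides form an open cover of $[0,1]^d$. Let $\calA$ be a minimal finite subcover. It satisfies the hypotheses of Theorem~\ref{thm.cover}, and none of its members is contained in another one.

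We claim that if two distinct members $A,B\in\calA$ intersect, then their walls cross. There are four ways in which these walls could be nested, and they imply $A\subset B$, $B\subset A$, $A\subset B^\ast$ and $A^\ast\subset B$, respectively. The first two inclusions contradict minimality. The third contradicts $A\cap B\neq\emptyset$, and the fourth fails because $\infty\in A^\ast\cap B^\ast$.

Both items now follow from the corresponding items of Theorem~\ref{thm.cover}. For Item (1), note that $e^{-4\sqrt d}/(960\,d^2)\geq(2/\sqrt3)\,e^{-5\sqrt n}$ when $n$ is large.
\end{proof}

\begin{proof}[Proof of the lower bound in Theorem~\ref{thm.tessellation}]
The walls of a tessellation are $1$-round, and they form a filling set by Lemma~\ref{lem.tessellation}. Crossing walls come from intersecting hyperplanes, so the bound follows from Theorem~\ref{thm.walls}~(1).
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.complex}]
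This follows from Lemma~\ref{lem.complex} and Theorem~\ref{thm.walls}~(1).
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor.manifold}]
Since the action is proper and cocompact, $\calX$ has bounded vertex degree and its $1$-skeleton is quasi-isometric to $\Hy^n$. By Lemma~\ref{lem.curvature}, every essential hyperplane is $\lam$-round for $\lam=(1+\kappa)/(1-\kappa)$, so Theorem~\ref{thm.complex} applies. For $\kappa=1/14$ the base is $26/(15\sqrt3)=\sqrt{676/675}$, and for $\kappa=1/50$ it is $98/(51\sqrt3)>1.1$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm.colors}]
The lifts of each $N_i$ are pairwise disjoint hyperplanes, so no two of their walls cross. We apply Lemma~\ref{lem.tessellation} and Theorem~\ref{thm.walls}~(2) with $\lam=1$.
\end{proof}

\section{The upper bound}\label{sec.upper}

Throughout this section $d$ is large and $\beta=(2/\sqrt3)^d$. Let $N=\lceil d^2\,10^d/v_d\rceil$, and let $X_1,\dots,X_N$ be independent points, uniformly distributed in $[0,10)^d$. We consider the periodic set
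\[
P=\{X_1,\dots,X_N\}+10\,\Z^d.
\]

\begin{proposition}\label{prop.random}
With probability tending to $1$ as $d\to\infty$:
\begin{enumerate}
\item the balls $B(p,1)$ with $p\in P$ cover $\R^d$; and
\item every subset of $P$ of diameter at most $2$ has at most $2d^4\beta$ elements.
\end{enumerate}
\end{proposition}

\subsection{From coverings to tessellations}

We superimpose copies of this covering at widely separated scales.

\begin{proof}[Proof of the upper bound in Theorem~\ref{thm.tessellation} assuming Proposition~\ref{prop.random}]
Let $P_1,P_2,\dots$ be independent copies of $P$, each conditioned to satisfy both conclusions of the proposition. Given positive integers $m_1<m_2<\cdots$, set $r_j=1/(10m_j)$. Let $\calS_j$ be the family of spheres of radius $r_j$ centered at the points of $r_jP_j$. It is locally finite and invariant under $\Z^d$.

We claim that almost surely, for every choice of the $m_j$, no point lies on $d+1$ spheres of $\bigcup_j\calS_j$. Two distinct spheres of $\calS_j$ that come from the same point $X_i$ are disjoint. So it is enough to consider $d+1$ spheres that come from distinct random points, and their centers have an absolutely continuous joint law. For fixed radii, the tuples of centers for which the spheres have a common point form the image of a smooth map
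\[\R^d\times(S^{d-1})^{d+1}\to(\R^d)^{d+1}.\]
The domain has dimension $d^2+d-1$, so the image is a null set. There are only countably many choices of spheres and radii, and the claim follows.

Fix an outcome for which the claim holds. By periodicity and compactness, we can choose the $m_j$ inductively so that each closed ball of radius $r_j$ meets at most $d$ spheres of $\calS_1\cup\dots\cup\calS_{j-1}$. Let $\calS_0$ consist of the spheres of positive integer radius centered at the origin. We consider the hyperplanes of the upper half-space bounded by the spheres of $\bigcup_{j\geq0}\calS_j$. This family is locally finite, since $r_j\to0$.

Every geodesic ray meets one of these hyperplanes. Indeed, a ray that ends at $\infty$ meets those coming from large spheres of $\calS_0$. For a ray that ends at $\xi\in\R^d$, choose $j$ so that $r_j$ is smaller than the height of its initial point. Some sphere of $\calS_j$ has $\xi$ in its interior, and the ray meets the corresponding hemisphere. The complementary regions are open and convex, and they contain no rays, so they are bounded. Hence we have a tessellation.

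Finally, consider a finite set of pairwise intersecting hyperplanes in it. Their boundary spheres also intersect pairwise, so at most one of these spheres belongs to $\calS_0$. Among the others, let $j$ be the largest index that occurs. At most $2d^4\beta$ of the spheres belong to $\calS_j$, because their centers form a set of diameter at most $2r_j$. Those in $\calS_1\cup\dots\cup\calS_{j-1}$ all meet a fixed sphere of $\calS_j$, so there are at most $d$ of them. We conclude that
\[
c(n)\leq2d^4\beta+d+1\leq3n^4\big(2/\sqrt3\big)^n.\qedhere
\]
\end{proof}

\subsection{Subsets of small diameter in a random covering}

We normalize Lebesgue measure by setting $\mu(E)=|E|/v_d$. The next lemma says that a set of measure at least $\beta$ contains many pairs of points that are far apart.

\begin{lemma}\label{lem.far}
There is a universal constant $c_0\in(0,1)$ such that the following holds for large $d$, with $\alpha=c_0/(d\beta)$. If $T\subset\R^d$ is measurable and $\beta\leq\mu(T)<\infty$, then
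\[
(\mu\times\mu)\{(x,y)\in T\times T\colon|x-y|>2\}\geq\alpha\,\mu(T)^2.
\]
\end{lemma}

\begin{proof}
By the Riesz rearrangement inequality \cite[Thm.~3.7]{LL}, among the sets of a given measure, a ball maximizes the measure of the set of pairs at distance at most $2$. So we may assume that $T=B(0,R)$ with $R\geq2/\sqrt3$. The proportion of pairs at distance greater than $2$ increases with $R$, so we may also assume that $R=2/\sqrt3$.

Let $x,y$ be independent and uniformly distributed in $T$, and set $t=-\langle x,y\rangle/(|x||y|)$. With probability at least $1/4$, both $|x|$ and $|y|$ are at least $(1-1/d)R$. If in addition $t\geq\frac12+\frac4d$ and $d>8$, then
\[
|x-y|^2\geq2(1+t)\Big(1-\frac1d\Big)^2R^2\geq\frac83\Big(\frac32+\frac4d\Big)\Big(1-\frac2d\Big)>4.
\]
The variable $t$ is independent of the two norms. Its density on $[-1,1]$ is a multiple of $(1-t^2)^{(d-3)/2}$, with normalizing factor at least $1/2$. Hence $t$ lies in $[\frac12+\frac4d,\frac12+\frac5d]$ with probability at least
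\[
\frac1{2d}\left(1-\Big(\frac12+\frac5d\Big)^2\right)^{d/2}.
\]
For large $d$, this is at least a universal constant times $(3/4)^{d/2}/d=1/(d\beta)$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop.random}]
For Item (1), consider the grid $d^{-2}\Z^d$. It has $(10d^2)^d$ points modulo $10\,\Z^d$, and every point of $\R^d$ is within distance $1/d$ of it. The ball of radius $1-1/d$ around a given grid point has measure at least $v_d/4$, so it misses $P$ with probability at most
\[
\big(1-v_d/(4\cdot10^d)\big)^N\leq e^{-d^2/4}.
\]
Since $(10d^2)^de^{-d^2/4}\to0$, Item (1) follows.

For Item (2) we use a continuous version of the Kleitman--Winston algorithm. Given a bounded Borel set $C\subset\R^d$, define
\[
H(C)=\Big\{x\in C\colon\ \mu\{y\in C\colon|x-y|>2\}\geq\frac\alpha2\,\mu(C)\Big\}.
\]
We claim that
\begin{equation}\label{eq.half}
\mu(C\setminus H(C))\leq\mu(C)/2\qquad\text{whenever }\mu(C)\geq2\beta.
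\end{equation}
Otherwise, Lemma~\ref{lem.far} applies to $T=C\setminus H(C)$. It gives a point $x\in T$ with $\mu\{y\in T\colon|x-y|>2\}>\frac\alpha2\mu(C)$, contradicting $x\notin H(C)$.

Let $S\subset P$ be non-empty and of diameter at most $2$. After a translation in $10\,\Z^d$, it contains some $X_i$. Then $S$ is contained in the closed ball $C_0$ of radius $2$ around $X_i$, and this ball contains at most one translate of each $X_j$. Starting from $C=C_0$, we repeat the following step for as long as $\mu(C)\geq2\beta$.
\begin{itemize}
\item If $S\cap H(C)$ is empty, we replace $C$ by $C\setminus H(C)$ and record the symbol $\ast$.
\item Otherwise we choose $x\in S\cap H(C)$ and replace $C$ by $\{y\in C\colon|x-y|\leq2\}$. We record an index $j$ such that $x$ is a translate of $X_j$.
\end{itemize}
Both operations preserve the inclusion $S\subset C$. By \eqref{eq.half} and the definition of $H(C)$, each of them multiplies $\mu(C)$ by at most $1-\alpha/2$. As $\mu(C_0)=2^d$, the procedure stops after at most $q=\lceil2d/\alpha\rceil=O(d^2\beta)$ steps. The result is a set $C\supset S$ with $\mu(C)<2\beta$.

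Let $w$ be the word consisting of $i$ followed by the recorded symbols. The final set depends only on $w$ and on the points $X_j$ whose indices occur in $w$, and we denote it by $C_w$. The same recipe defines $C_w$ for any word of this form, if we set $C_w=\emptyset$ when a required translate does not lie in $C_0$. There are at most $(N+1)^{q+2}$ such words.

Fix $w$, and condition on the points whose indices occur in it. Suppose that $\mu(C_w)<2\beta$. The number of other indices $j$ for which $X_j$ has a translate in $C_w$ is then a binomial variable, with mean at most
\[N\cdot2\beta\,v_d/10^d\leq4d^2\beta.\]
Set $\ell=\lceil d^4\beta\rceil$. For large $d$, this variable is at least $\ell$ with probability at most $(4ed^2\beta/\ell)^\ell\leq2^{-\ell}$. Since $\log N=O(d\log d)$, we have
\[
(q+2)\log(N+1)=O(d^3\beta\log d)=o(\ell).
\]
Therefore, with probability tending to $1$, every $C_w$ with $\mu(C_w)<2\beta$ contains at most $\ell+q+1\leq2d^4\beta$ points of $P$. This proves Item (2).
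\end{proof}

\section{Questions and future directions}\label{sec.questions}

Our lower bounds use the shape of the walls and make no use of a group action. To settle Question~\ref{q.general} in full, one would presumably have to trade the first for the second.

\begin{question}
Let $D(n)$ be the least dimension of a $\CAT(0)$ cube complex on which some uniform lattice of $\Hy^n$ acts properly and cocompactly. Does $D(n)/n$ tend to infinity? Does $D(n)$ grow exponentially?
\end{question}

The tessellations of Section~\ref{sec.upper} are not constructed to be invariant under a lattice. Hence we do not know whether Corollary~\ref{cor.manifold} is sharp when $\kappa=0$.

\begin{question}
Are there tessellations of $\Hy^n$ that are invariant under a uniform lattice and contain at most $(2/\sqrt3+o(1))^n$ pairwise intersecting hyperplanes?
\end{question}

The last two questions concern the losses in Theorem~\ref{thm.cover}.

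\begin{question}
What is the supremum of those $\lam$ for which every filling set of $\lam$-round walls in $\partial\Hy^n$ contains exponentially many pairwise crossing walls? By Theorem~\ref{thm.walls} it is at least $2/\sqrt3$.
\end{question}

\begin{question}
Can the factor $e^{-5\sqrt n}$ in Theorem~\ref{thm.tessellation} be replaced by a negative power of $n$?
\end{question}

\end{document}
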